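\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\VV}{\mathcal V}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\noindent{\Large\bf Self-linked curves in arbitrary characteristic}

{\footnotesize\tableofcontents}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

We solve two problems about self-linkage in codimension two. The ground field $k$ is algebraically closed, of characteristic $p\ge0$. A locally Cohen--Macaulay subscheme $X\subset\PP^N$ of pure codimension two, $N\ge3$, is \emph{self-linked} if it is its own residual in a complete intersection of two hypersurfaces. For a smooth space curve, this means that two surfaces touch along the curve, with intersection multiplicity two, and meet nowhere else. We call $X$ \emph{subcanonical} if $\omega_X\cong\OO_X(j)$ for some $j$. Our results are called A, E, B, and F.\footnote{They are (\ref{thmA}), (\ref{thmE}), (\ref{thmB}), and (\ref{thmF}).}

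Suppose that $X$ is both subcanonical and self-linked. For $p=0$, Beorchia and Ellia \cite{BE} proved that $X$ is a complete intersection if it is smooth, and Franco, Kleiman, and Lascu \cite{FKL} removed the smoothness hypothesis. The latter authors asked whether their theorem holds in every characteristic, apart from certain schemes of small dimension in characteristic two. The answer is yes. We prove (A) that $X$ is a complete intersection unless $N=3$ and $p=2$.

Suppose that $N=3$ and $p=2$. We give equations (E) for all of the exceptions. They include smooth curves of degree $8$ and genus $5$, so even the theorem of Beorchia and Ellia fails in this case.

Now drop the subcanonical hypothesis, let $N=3$, and let $p$ be arbitrary. We determine (B) which even liaison classes contain a self-linked curve. They are the classes whose Rao module has a skew-symmetric self-duality. Each of them contains a smooth connected curve which is self-linked by two nodal surfaces.

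In positive characteristic, the following was known about (A); see \cite[\S1]{FKL}. It holds for smooth $X$ when $N\ge6$, by a theorem of Faltings \cite{Fa}. A double line in $\PP^3$ of genus $\le-2$ is self-linked if and only if $p=2$, by Rao \cite{R82} and Migliore \cite{Mi}. The proof in \cite{FKL} depends on a theorem of Braun \cite{Br} about split normal bundle sequences, which assumes that $p=0$.

The background to (B) is the relation between contact and symmetric matrices, developed by Barth \cite{Ba}, Catanese \cite{Ca}, and Rao \cite{R82}. For $p\ne2$, Casnati and Catanese \cite{CC1,CC2} showed that every self-linked curve comes from a symmetric map of vector bundles. The necessity of the condition in (B) is a standard use of Serre duality, as in their work. Our contribution is its sufficiency.

Theorem (A) is a consequence of a statement (F) about forms. Fix $n\ge2$. The equation
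$$gg'-ff'=h^n$$
has a solution in forms on $\PP^3$, with $f,g,g',f'$ of positive degree and without common zero, if and only if $n$ is a power of $p$. There are two steps in the proof. The first uses the valuation obtained by blowing up a line, and then blowing up the curve cut on the exceptional divisor by a surface through that line. (Jaffe \cite{Ja} used such iterated blowups to get numerical restrictions on the contact of surfaces.) A degree estimate for this valuation shows that the form of least degree among $f,g,g',f'$ has zero differential. This already finishes the proof if $p=0$. The second step takes place on a cyclic cover of the non-reduced surface defined by that form. It produces a new solution, in which every degree has been divided by $p$.

For (B) we use Lagrangian degeneracy loci, following Eisenbud, Popescu, and Walter \cite{EPW1,EPW2}. They obtain Lagrangian subbundles from the middle of the Koszul complex. We do the same with the Koszul resolution of an arbitrary skew self-dual module.

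Here are three problems which we leave open.

\noindent{\bf 1.} Does (F) remain true for a system of parameters $f,g,g',f'$ in a power series ring in four variables? Both steps of our proof use the grading.

\noindent{\bf 2.} Let $p=0$. Suppose that a smooth subcanonical curve is cut out set-theoretically by two surfaces which are generically smooth along it, with multiplicity $\ge3$. Must it be a complete intersection?

\noindent{\bf 3.} Find the least degree of a self-linked curve in a given class.

\section*{Conventions}

\begin{enumerate}
\item[(1)] We put $R=k[x_0,\dots,x_3]$ and $\partial_i=\partial/\partial x_i$. If $p>0$, then $R^p$ is the subring of $p^{\rm th}$ powers. A form of negative degree is zero. Length is denoted by $\ell$.

\item[(2)] A \emph{curve} is a locally Cohen--Macaulay subscheme of $\PP^3$ of pure dimension one. Curves and surfaces may be reducible or non-reduced.

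\item[(3)] The scheme $X$ is \emph{self-linked by} $(f,g)$ if $Z=V(f,g)$ has codimension two, contains $X$, and satisfies $\II_Z:\II_X=\II_X$. In that case duality for the inclusion $X\subset Z$ gives
$$\II_X/\II_Z\ \cong\ \mathcal Hom(\OO_X,\OO_Z)\ \cong\ \omega_X\otimes\omega_Z^{-1}.\eqno(\dag)$$

\item[(4)] We write $H^i_*(\FF)=\bigoplus_jH^i(\FF(j))$. The \emph{Rao module} of a curve $C$ is $M(C)=H^1_*(\II_C)$.

\item[(5)] A \emph{node} of a surface is a point with local equation $s_1s_3=s_2^2$, where $s_1,s_2,s_3$ are local coordinates on $\PP^3$. A surface is \emph{nodal} if it has no other singularities.
\end{enumerate}

\part{The equation $gg'-ff'=h^n$}

\section{Definitions}

\begin{definition}
Let $n\ge2$. A \emph{system of exponent $n$} is a sequence of forms $(f,g,g',f',h)$ in $R$ such that $f,g,g',f'$ have positive degree and no common zero in $\PP^3$, and
$$gg'-ff'=h^n.$$
We denote the degrees of $f,g,g',f'$ by $a,b,b',a'$, so that $a+a'=b+b'$. The system is \emph{ordered} if $a\le b\le b'\le a'$.
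\end{definition}

One may exchange $f$ with $f'$, exchange $g$ with $g'$, or replace $(f,g,g',f')$ by $(g,f,-f',-g')$. These operations turn any system into an ordered one.

The forms $f,g,g',f'$ are a regular sequence in any order. They generate a polynomial ring $A$, and $R$ is a graded free $A$-module of finite rank.

\begin{example}\label{frob}
Let $p>0$, and let $n\geq2$ be a power of $p$. Then
$$(x_0^n,\ x_1^n,\ x_2^n,\ x_3^n,\ x_1x_2-x_0x_3)$$
is a system of exponent $n$.
\end{example}

\section{The form of least degree}

Fix an ordered system, and put $q=gg'-ff'$. Since $f=(gg'-q)/f'$, the ring $A[1/f']$ is a polynomial ring in $q,g,g'$ over $k[f',1/f']$. Let $\nu$ be the monomial valuation in these variables given by
$$\nu(q)=2,\qquad\nu(g)=1,\qquad\nu(g')=\nu(f')=0.$$
Then $\nu(f)=1$, so $\nu\ge0$ on $A$. To see $\nu$ geometrically, blow up the line $f=g=0$ in $\operatorname{Proj}A$, and then the intersection of the exceptional divisor with the strict transform of $q=0$. The second exceptional divisor gives $\nu$.

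\begin{lemma}\label{estimate}
Let $j\ge1$, and let $c\in A$ be homogeneous. If $\nu(c)\ge2j$ and $\deg c<j(a+b)$, then $f^j$ divides $c$.
\end{lemma}

\begin{proof}
Suppose that $c=f^rc'$, where $r<j$ and $c'$ is not divisible by $f$. Then $\nu(c')\ge2j-r$. Thus, as a polynomial in $q$ and $g$, the element $c'$ involves only monomials $q^ig^l$ with $2i+l\ge2j-r$. Setting $f=0$ replaces $q$ by $gg'$. Hence $c'|_{f=0}$ is a nonzero element of the ideal $(g,g')^{2j-r}$ of $k[g,g',f']$. As $b\le b'$, its degree is at least $(2j-r)b$. Therefore
$$\deg c\ \ge\ ra+(2j-r)b\ =\ j(a+b)+(j-r)(b-a)\ \ge\ j(a+b),$$
contrary to hypothesis.
\end{proof}

\begin{prop}\label{least}
In an ordered system, $\partial_if=0$ for all $i$. Hence $p>0$, and $f$ is a $p^{\rm th}$ power.
\end{prop}

\begin{proof}
Let $\partial=\partial_i$, and let $w=g\,\partial f-f\,\partial g$. This form has degree $a+b-1$. Differentiating $ff'=gg'-h^n$, we get
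$$f'w=g^2\,\partial g'-fg\,\partial f'+h^n\,\partial g-n\,gh^{n-1}\,\partial h.\eqno(*)$$

Extend $\nu$ to an algebraic closure of the fraction field of $A$, and consider any $A$-embedding of $R$ in this field. Since $R$ is integral over $A$, we have $\nu\ge0$ on $R$. Also $\nu(h)=2/n$, so $\nu(h^{n-1})\ge1$. Every term on the right of $(*)$ therefore has value $\ge2$, and so $\nu(w)\ge2$.

Let $T^d+c_1T^{d-1}+\dots+c_d$ be the characteristic polynomial of multiplication by $w$ on the free $A$-module $R$. Its roots are the images of $w$ under the various embeddings, so $\nu(c_j)\ge2j$. Moreover $c_j$ is homogeneous of degree $j(a+b-1)$. By (\ref{estimate}), $f^j$ divides $c_j$. Hence $w/f$ is integral over $A$, and so it lies in $R$. Since $f$ and $g$ are relatively prime, $f$ divides $\partial f$. Comparing degrees, we find $\partial f=0$.
\end{proof}

\section{Frobenius descent}

In this section $p>0$. We need the following form of Cartier's theorem \cite[5.1]{Ka}:
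\begin{quote}\it
Let $E$ be an $R$-module with commuting $k$-linear operators $\partial_0,\dots,\partial_3$ which satisfy the Leibniz rule and $\partial_i^p=0$. Let $E^\partial$ be their common kernel. Then $R\otimes_{R^p}E^\partial\to E$ is an isomorphism.
\end{quote}
We call the elements of $E^\partial$ \emph{horizontal}. Thus each element of $E$ is uniquely a sum $\sum x^Ie_I$, with $e_I$ horizontal and all exponents in $I$ less than $p$. If $f\in R^p$, the horizontal elements of $R/(f)$ are the classes of $p^{\rm th}$ powers.

Fix an ordered system whose exponent $n$ is prime to $p$. By (\ref{least}), $f=f_1^p$ for some form $f_1$. Put $\bar R=R/(f)$, and let $\Sigma=V(f,g,g')\subset\PP^3$. This is a nonempty finite set on which $f'$ has no zero. Define
$$B=\bar R[\sigma,\rho]/(\sigma^n-g,\ \rho^n-g',\ \sigma\rho-h).$$
We give $\sigma$ and $\rho$ the \emph{degrees} $b/n$ and $b'/n$, and the \emph{weights} $1$ and $-1$ in $\mathbb Z/n$. The algebra $B$ is finite over $\bar R$. It is obtained by base change from $k[\sigma^n,\rho^n,\sigma\rho]\subset k[\sigma,\rho]$, so its part of weight zero is $\bar R$. Let $U$ be the complement of the origin in $\operatorname{Spec}\bar R$, and let $B^+=\Gamma(U,\tilde B)$. This ring inherits both gradings, and its part of weight zero is again $\bar R$.

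\begin{lemma}\label{cover}
Over $U$, the algebra $B$ is Cohen--Macaulay of pure dimension three. It is \'etale of degree $n$ where $g$ or $g'$ is invertible. The $\partial_i$ extend to commuting derivations of $B^+$, with $\partial_i^p=0$, which preserve weights and lower degrees by one. The degree of a nonzero homogeneous horizontal element lies in $\frac pn\mathbb Z$.
\end{lemma}

\begin{proof}
Where $g$ is invertible, $B=\bar R[\sigma]/(\sigma^n-g)$, and similarly for $g'$. Where $f'$ is invertible, the three defining relations imply $f=0$. There $B$ is a three-dimensional quotient of $R[\sigma,\rho]$ by three equations, so it is a complete intersection. This proves the first two assertions.

Let $U^\circ\subset U$ be the set where $g$ or $g'$ is invertible. Its complement has codimension two, so $B^+=\Gamma(U^\circ,\tilde B)$. Since $\partial_if=0$, the $\partial_i$ act on $\bar R$. They extend uniquely to the \'etale cover of $U^\circ$; for instance $\partial_i\sigma=\sigma\,\partial_ig/(ng)$. The derivations $[\partial_i,\partial_j]$ and $\partial_i^p$ vanish on $\bar R$, and hence on $B^+$. Likewise, uniqueness shows that $\sum x_i\partial_i$ multiplies a homogeneous element by its degree, read in $k$. The last assertion follows.
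\end{proof}

\begin{lemma}\label{choose}
There are homogeneous horizontal elements $\sigma_1,\rho_1\in B^+$, of weights $1$ and $-1$, such that the elements $G=\sigma_1^n$ and $G'=\rho_1^n$ of $\bar R$ satisfy
$$\deg G\le b,\qquad\deg G'\le b',$$
and $V(f,G,G')$ is finite.
\end{lemma}

\begin{proof}
Write $\sigma=\sum x^Ie_I$ by Cartier's theorem, omitting the zero terms. Each $e_I$ has weight $1$ and degree $b/n-|I|$. By (\ref{cover}), the numbers $|I|$ which occur are congruent modulo $p$. Let $i_0$ be the smallest, and put
$$\sigma_1=\sum u_I^p\,e_I,$$
where $u_I$ is a form of degree $(|I|-i_0)/p$. Then $\sigma_1$ is horizontal and homogeneous, of degree at most $b/n$. At a point over $U$ where $\sigma\ne0$, some $e_I$ is nonzero. Hence, for general $u_I$, the form $G=\sigma_1^n$ is nonzero at any prescribed finite set of points of $V(f)\setminus V(g)$.

Prescribe one such point on each component of the curve $V(f,g')$. Then $V(f,G,g')$ is finite. So $V(f,G)$ has dimension at most one, and none of its one-dimensional components lies in $V(g')$. Apply the same construction to $\rho$, prescribing a point outside $V(g')$ on each of these components. This gives $\rho_1$.
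\end{proof}

Put $H=\sigma_1\rho_1\in\bar R$.

\begin{lemma}\label{equal}
We have $\deg G=b$ and $\deg G'=b'$, and $V(f,G,G')=\Sigma$ as sets. If $\pp\subset R$ is the prime ideal of a point of $\Sigma$, then
$$(G,G',H)\bar R_\pp=(g,g',h)\bar R_\pp.$$
\end{lemma}

\begin{proof}
The rings $\bar R_\pp\subset B_\pp$ are Cohen--Macaulay local rings of dimension two with the same residue field, and $B_\pp$ is generically free of rank $n$ over $\bar R_\pp$. For parameter ideals in these rings, colength equals multiplicity. Hence
$$n\,\ell(\bar R_\pp/(g,g'))=\ell(B_\pp/(\sigma^n,\rho^n))=n^2\,\ell(B_\pp/(\sigma,\rho)).$$
The quotient $B_\pp/(\sigma,\rho)$ is concentrated in weight zero. Thus
$$(\sigma_1,\rho_1)B_\pp\subset(\sigma,\rho)B_\pp.\eqno(*)$$
In particular, $G$ and $G'$ vanish on $\Sigma$ and have positive degree. The computation of lengths applies equally to $G,G',\sigma_1,\rho_1$. Therefore
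$$\ell(\bar R_\pp/(G,G'))\ge\ell(\bar R_\pp/(g,g')),$$
with equality only if $(*)$ is an equality. Sum over the points of $\Sigma$, and apply B\'ezout's theorem twice:
$$abb'\ \ge\ a\deg G\deg G'\ \ge\ \sum_\pp\ell(\bar R_\pp/(G,G'))\ \ge\ \sum_\pp\ell(\bar R_\pp/(g,g'))\ =\ abb'.$$
So equality holds throughout. This proves the first sentence of the lemma, and shows that $(*)$ is an equality.

It follows that $B_\pp=\bar R_\pp+(\sigma_1,\rho_1)B_\pp$. Iterating this, and using Nakayama's lemma, we get $B_\pp=\bar R_\pp[\sigma_1,\rho_1]$. The weight zero parts of the two sides of $(*)$ are therefore $(G,G',H)\bar R_\pp$ and $(g,g',h)\bar R_\pp$.
\end{proof}

\begin{prop}\label{descent}
There is a system of exponent $n$ whose first four forms have degrees $a/p$, $b/p$, $b'/p$, $a'/p$.
\end{prop}

\begin{proof}
The elements $G,G',H$ of $\bar R$ are horizontal, so they are the classes of $g_1^p,(g_1')^p,h_1^p$ for some forms $g_1,g_1',h_1$. Since $GG'=H^n$, the form $f_1^p$ divides $(g_1g_1'-h_1^n)^p$. Hence
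$$g_1g_1'-h_1^n=f_1f_1'$$
for some form $f_1'$. By (\ref{equal}), the degrees are as stated, and $V(f_1,g_1,g_1')=\Sigma$ as sets. It remains to show that $f_1'$ has no zero on $\Sigma$.

Let $\pp$ be as in (\ref{equal}), let $\mm$ be the maximal ideal of the three-dimensional regular local ring $R_\pp$, and let $J=(g,g',h)R_\pp$. Since $f'$ is a unit, $f\in J^2$. In particular $J$ is $\mm$-primary. By (\ref{equal}) and Nakayama's lemma, $J$ is generated by $g_1^p,(g_1')^p,h_1^p$. These three elements form a regular sequence, so the quadratic monomials in them are a basis of $J^2/\mm J^2$. Hence
$$f\,(f_1')^p=g_1^p(g_1')^p-(h_1^p)^n\notin\mm J^2.$$
As $f\in J^2$, we conclude that $f_1'\notin\mm$.
\end{proof}

\section{Theorem F}

\begin{theorem}[``F'']\label{thmF}
Let $n\ge2$. A system of exponent $n$ exists if and only if $p>0$ and $n$ is a power of $p$.
\end{theorem}

\begin{proof}
One direction is (\ref{frob}). Conversely, suppose that a system exists. Then $p>0$ by (\ref{least}). Write $n=p^rn_0$, with $n_0$ prime to $p$, and suppose that $n_0\ge2$. Replacing $h$ by $h^{p^r}$, we get a system of exponent $n_0$. An ordered system of exponent $n_0$ with $a$ minimal then contradicts (\ref{descent}).
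\end{proof}

\begin{remark}
A system of exponent two in which all degrees are equal is a finite morphism from $\PP^3$ onto a smooth quadric. For $p=0$, this is excluded by a theorem of Lazarsfeld \cite{La}; see also Paranjape and Srinivas \cite{PS} on maps to quadrics. For (A) we must allow unequal degrees.
\end{remark}

\part{Subcanonical self-linked schemes}

\section{Theorem A}

The first paragraph of the next proof, which produces the form $h$, follows \cite{BE} and \cite[2.5, 3.2]{FKL}.

\begin{prop}\label{reduce}
Let $X\subset\PP^N$, $N\ge3$, be locally Cohen--Macaulay of pure codimension two, subcanonical, and self-linked by $(f,g)$. Then one of the following holds:
\begin{enumerate}
\item[(i)] after exchanging $f$ and $g$ if necessary, there is a form $h$ such that $X=V(f,h)$ and $(f,g)=(f,h^2)$;
\item[(ii)] $N=3$, and $X=V(f,g,h)$ for a system $(f,g,g',f',h)$ of exponent two.
\end{enumerate}
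\end{prop}

\begin{proof}
Let $Z=V(f,g)$. By $(\dag)$, $\II_X/\II_Z\cong\OO_X(-m)$ for some $m$. Since $H^1_*(\II_Z)=0$, its generator lifts to a form $h$ of degree $m$. Thus $X=V(f,g,h)$. Since $\II_X^2\subset\II_Z$, we may write $h^2=gg'-ff'$ for some forms $f',g'$.

Let $x\in X$. As $X$ is Gorenstein of codimension two, it is a local complete intersection. So $\II_{X,x}$ is generated by two of $f,g,h$. These cannot be $f$ and $g$; say they are $f$ and $h$. In $\OO_{\PP^N,x}/(f)$, the element $h$ is a nonzerodivisor, and $g=vh$ for some $v$. Self-linkage says that $(h)=(vh):h=(v)$. Hence $\II_{Z,x}=(f,h^2)$. In particular $h^2\notin\mm_x\II_{Z,x}$, so $f'$ and $g'$ do not both vanish at $x$.

Thus $f,g,g',f'$ have no common zero in $\PP^N$. If $f'$ or $g'$ is a nonzero constant, we are in case (i). Otherwise each of the four forms is zero or has positive degree. The absence of common zeros then forces all four to be nonzero and $N$ to be $3$. This is case (ii).
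\end{proof}

\begin{theorem}[``A'']\label{thmA}
Let $X\subset\PP^N$, $N\ge3$, be locally Cohen--Macaulay of pure codimension two. Assume that $X$ is subcanonical and self-linked. Assume that $p\ne2$ or that $N\ge4$. Then $X$ is a complete intersection. More precisely, every self-linkage of $X$ is as in {\rm(\ref{reduce})(i)}.
\end{theorem}

\begin{proof}
By (\ref{thmF}), case (ii) of (\ref{reduce}) requires $p=2$.
\end{proof}

\section{Theorem E}

In this section $p=2$.

\begin{lemma}\label{converse}
Let $(f,g,g',f',h)$ be a system of exponent two. Then $X=V(f,g,h)$ is a subcanonical curve which is self-linked by $(f,g)$ and is not a complete intersection.
\end{lemma}

\begin{proof}
At each point of $Z=V(f,g)$, one of $f',g'$ is a unit. If it is $g'$, then locally $\II_Z=(f,h^2)$ and $\II_X=(f,h)$. The other case is symmetric. So $X$ is a local complete intersection, $\II_Z:\II_X=\II_X$, and $h$ gives an isomorphism $\OO_X(-\deg h)\cong\II_X/\II_Z$. By $(\dag)$, $X$ is subcanonical.

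Suppose that $X$ is a complete intersection. Then $H^0_*(\OO_X)$ is generated by $1$, so the homogeneous ideal of $X$ is $(f,g,h)$. It must be generated by two of these three forms. It is not $(f,g)$, since $X\ne Z$. It is not $(f,h)$, since the set $V(f,h)$ contains $V(f,g')$, on which $g$ does not vanish identically. In the same way it is not $(g,h)$: contradiction.
\end{proof}

\begin{theorem}[``E'']\label{thmE}
Let $p=2$. Let $y_0,\dots,y_3\in R$ be forms without common zero, of degrees $0<d_0\le d_1\le d_2\le d_3$, where $d_0+d_3=d_1+d_2$. Let $u$ and $v$ be forms, possibly zero, of degrees $2(d_1-d_0)$ and $2(d_2-d_0)$. Put
\begin{gather*}
f=y_0^2,\qquad g=y_1^2+uy_0^2,\qquad g'=y_2^2+vy_0^2,\\
f'=y_3^2+uy_2^2+vy_1^2+uvy_0^2,\qquad h=y_0y_3+y_1y_2.
\end{gather*}
Then the four curves
$$V(f,g,h),\quad V(f,g',h),\quad V(f',g,h),\quad V(f',g',h)$$
are subcanonical and self-linked, and are not complete intersections. Every curve with these three properties is obtained in this way.
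\end{theorem}

\begin{proof}
Expanding the products gives $gg'+ff'=h^2$, and a common zero of $f,g,g',f'$ is a common zero of the $y_i$. So the formulas define a system, and (\ref{converse}) applies to it and to its reorderings.

By (\ref{reduce}), it remains to show that every ordered system of exponent two is given by these formulas. By (\ref{least}), $f=y_0^2$ for some $y_0$, so the $\partial_i$ act on $\bar R=R/(f)$. In $\bar R$ we have $gg'=h^2$, and hence $g'\,\partial_ig=g\,\partial_ig'$. Since $g,g'$ is a regular sequence in $\bar R$, the element $\partial_ig$ is a multiple of $g$. It has smaller degree than $g$, so it is zero. Similarly $\partial_ig'=0$ in $\bar R$. Thus $g$ and $g'$ are squares modulo $f$, which gives $y_1,y_2,u,v$. Now $y_0^2$ divides $(h+y_1y_2)^2$, which gives $y_3$. The formula for $f'$ follows from $ff'=gg'+h^2$. The conditions on the $y_i$ follow from those on $f,g,g',f'$.
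\end{proof}

If the $y_i$ are the coordinates, these curves are double lines, as in \cite{Mi}. There are also smooth ones.

\begin{example}\label{octic}
Take $y_0=x_0$, $y_1=x_1$, $u=0$, and let $y_2,y_3,v$ be general quadrics. Let $X=V(f',g',h)$, and let $Y\subset\PP^4$ be defined by
$$tx_0=y_2,\qquad tx_1=y_3,\qquad t^2=v.$$
Neither $X$ nor $Y$ meets $x_0=x_1=0$. Projection is an isomorphism $Y\to X$, with inverse given by $t=y_2/x_0=y_3/x_1$.

Fix a point of $\PP^4$ with $(x_0,x_1)\ne0$. To pass through it imposes three conditions on $(y_2,y_3,v)$. In affine coordinates, the $3\times4$ Jacobian matrix has the nonzero column $(x_0,x_1,0)$, and its other three columns can be prescribed at will. So a singularity at the point imposes two more conditions. As $5>4$, the general $Y$ is smooth. Thus $X$ is a smooth connected curve of degree $8$ and genus $5$, with $\omega_X\cong\OO_X(1)$, which is self-linked by two quartics and is not a complete intersection.
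\end{example}

\part{Liaison classes of self-linked curves}

\section{Skew dualities}

From now on $p$ is arbitrary.

\begin{definition}
Let $M$ be a graded $R$-module of finite length. A \emph{skew duality} on $M$ is a nondegenerate $k$-bilinear form on $M$ such that
$$\langle m,m'\rangle=-\langle m',m\rangle,\qquad\langle rm,m'\rangle=\langle m,rm'\rangle\quad(r\in R),$$
and such that, for some integer $c$, one has $\langle M_i,M_j\rangle=0$ unless $i+j=c$.
\end{definition}

If $p=2$, we do not require that $\langle m,m\rangle=0$.

\begin{prop}\label{necessary}
The Rao module of a self-linked curve has a skew duality.
\end{prop}

\begin{proof}
Let $C$ be self-linked by forms $f,g$ of degrees $a,b$. Let $S=V(f)$, and let $\FF\subset\OO_S$ be the ideal of $C$. Then $H^1_*(\FF)=M(C)$. Since $\FF^2\subset g\OO_S$, the rule $(u,v)\mapsto uv/g$ defines a symmetric pairing $\FF\times\FF\to\OO_S(-b)$. Locally, a homomorphism $\phi:\FF\to\OO_S$ is multiplication by $\phi(g)/g$, and $\phi(g)\in g\OO_S:\FF=\FF$. Hence the pairing identifies $\FF$ with $\mathcal Hom(\FF,\OO_S(-b))$.

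The sheaf $\FF$ is Cohen--Macaulay of dimension two, and $\omega_S=\OO_S(a-4)$. By Serre duality, the cup product
$$H^1(\FF(i))\times H^1(\FF(j))\longrightarrow H^2(\omega_S)\longrightarrow k\qquad(i+j=a+b-4)$$
is perfect. It is compatible with multiplication by $R$. It is skew-symmetric because the classes have odd degree and the pairing of sheaves is symmetric.
\end{proof}

Given an integer $e$ and a bundle $P$ on $\PP^3$, write $P^\vee=P^*(-e)$. The bundle $P\oplus P^\vee$ has the alternating form
$$((v,w),(v',w'))\mapsto w(v')-w'(v),$$
with values in $\OO(-e)$. An isotropic subbundle of half the rank is called \emph{Lagrangian}.

\begin{prop}\label{koszul}
Suppose that $M$ has a skew duality. Then there are an integer $e$, a bundle $P=\bigoplus\OO(-d_i)$ with all $2d_i\ge e$, and a Lagrangian subbundle $\Lambda\subset P\oplus P^\vee$, such that $H^2_*(\Lambda)$ is a shift of $M$.
\end{prop}

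\begin{proof}
Let $W$ be a vector space with basis $\epsilon_0,\dots,\epsilon_3$, placed in degree $-1$. Consider the complex of graded free $R$-modules
$$K^j=R\otimes_kM\otimes_k{\textstyle\bigwedge^j}W,\qquad\delta=\sum_i(x_i\otimes1-1\otimes x_i)\otimes(\epsilon_i\wedge\cdot).$$
The operators $x_i\otimes1-1\otimes x_i$ are monic in distinct variables, so they form a regular sequence on $R\otimes_kM$, with quotient $M$. Hence the only cohomology of $K^\bullet$ is $M(4)$, at $K^4$. The associated complex of bundles is exact. Let $\VV=\tilde K^2$, and let $\Lambda\subset\VV$ be the image of $\tilde K^1$. It is a subbundle of rank $3\ell(M)$, and $\VV$ has rank $6\ell(M)$. The exact sequence $0\to\Lambda\to\tilde K^2\to\tilde K^3\to\tilde K^4\to0$ gives $H^2_*(\Lambda)\cong M(4)$.

Identify $\bigwedge^4W$ with $k$, and pair $K^j$ with $K^{4-j}$, $R$-bilinearly, by
$$(m\otimes\alpha,\ m'\otimes\alpha')=\langle m,m'\rangle\ \alpha\wedge\alpha'.$$
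On $\VV$ this is a perfect skew-symmetric pairing with values in $\OO(-e)$, where $e=c-4$. The operator $\delta$ is self-adjoint up to sign. So $(\delta\xi,\delta\eta)=\pm(\xi,\delta^2\eta)=0$, and $\Lambda$ is isotropic.

Let $W'$ be spanned by $\epsilon_1,\epsilon_2,\epsilon_3$. The subspaces $M\otimes(\epsilon_0\wedge W')$ and $M\otimes\bigwedge^2W'$ are isotropic and dual to each other. Choose dual homogeneous bases. This exhibits $\VV$ as an orthogonal sum of alternating planes $\OO(-d_i)\oplus\OO(d_i-e)$. In each plane we may order the summands so that $2d_i\ge e$.
\end{proof}

\section{A nodal degeneracy locus}

\begin{prop}\label{nodal}
Suppose that $M$ has a skew duality. Then there are a nodal surface $S\subset\PP^3$ and a reflexive sheaf $\FF$ of rank one on $S$ such that:
\begin{enumerate}
\item[(i)] $H^1_*(\FF)$ is a shift of $M$;
\item[(ii)] on the smooth locus of $S$, $\FF^{\otimes2}\cong\OO_S(j)$ for some $j$;
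\item[(iii)] at each node, $\FF$ is the cokernel of a matrix $\left(\begin{smallmatrix}s_1&s_2\\s_2&s_3\end{smallmatrix}\right)$, where $s_1,s_2,s_3$ are local coordinates on $\PP^3$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $P$ and $\Lambda$ from (\ref{koszul}). Add the summand $\OO(-d)^3$ to both of them, for a large $d$. Then $\Lambda$ is still Lagrangian in $P\oplus P^\vee$, and $H^2_*(\Lambda)$ is unchanged. Write $P=P_0\oplus P_+$, where $P_0$ collects the summands with $2d_i=e$. The three new summands lie in $P_+$.

Let $\Gamma$ be the vector space of symmetric maps $\gamma:P\to P^\vee$. These are the symmetric matrices of forms of degrees $d_i+d_j-e\ge0$. At a given point $x$, the value $\gamma(x)$ can be prescribed at will. So can the first derivatives of the block on $P_+\times P_+$, whose entries have positive degree. Define
$$\phi_\gamma:\Lambda\longrightarrow P^\vee,\qquad(v,w)\mapsto w-\gamma v.$$
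The kernel of $\phi_\gamma(x)$ is the intersection of $\Lambda(x)$ with the graph of $\gamma(x)$. It projects isomorphically onto a subspace $K_x\subset P(x)$.

\emph{Local form.} Trivialize the bundles near $x$. The Lagrangian $\Lambda(x)$ has the form $\{(v,w):v\in V,\ w|_V=\beta(v)\}$, for a subspace $V\subset P(x)$ and a symmetric form $\beta$ on $V$. So the graph of a general constant symmetric matrix $\gamma_0$ is complementary both to $\Lambda(x)$ and to the graph of $\gamma(x)$. Near $x$, the vector $z=w-\gamma_0v$ is then a coordinate on $\Lambda$, and $v=Qz$ for a matrix of functions $Q$. This matrix is symmetric because $\Lambda$ is isotropic. We get
$$\phi_\gamma=(\gamma-\gamma_0)\,\Phi,\qquad\Phi=(\gamma-\gamma_0)^{-1}-Q.$$
Thus $\phi_\gamma$ is locally equivalent to the symmetric matrix $\Phi$, and $\gamma(x)\mapsto\Phi(x)$ is an isomorphism between open sets of symmetric matrices.

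The symmetric matrices of corank $r$ form a smooth variety of codimension $\binom{r+1}2$, whose normal space is the space of symmetric bilinear forms on the kernel. So $\dim K_x=r$ imposes $\binom{r+1}2$ conditions on $\gamma$. When this holds, the derivative of $\Phi$ gives a linear map $\theta_x$ from the tangent space of $\PP^3$ at $x$ to the symmetric forms on $K_x$. If we add to $\gamma$ a matrix $\gamma_1$ which vanishes at $x$, then $\theta_x$ changes by $-d\gamma_1|_{K_x}$.

\emph{Genericity.} We claim that for general $\gamma$, we have $K_x\cap P_0(x)=0$ for all $x$. Because of the three added summands, the space of $(v,w)\in\Lambda(x)$ with $v\in P_0(x)$ has dimension at most $\rank P-3$. Hence the pairs $(x,[v:w])$ of this kind with $v\ne0$ form a family of dimension at most $\rank P-1$. For each pair, the equation $\gamma(x)v=w$ imposes $\rank P$ conditions on $\gamma$. This proves the claim.

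If $K_x\cap P_0(x)=0$, then $K_x$ injects into $P_+(x)$. Varying the derivatives of the block on $P_+\times P_+$, we can then make $\theta_x$ arbitrary without changing $\gamma(x)$. Hence the failure of $\theta_x$ to be surjective imposes three more conditions if $r=1$, and one more if $r=2$. In both cases the total is four. The case $r\ge3$ imposes at least six conditions. Since $x$ has only three parameters, a general $\gamma$ has $\dim K_x\le2$ and $\theta_x$ surjective for all $x$.

\emph{Conclusion.} Fix such a $\gamma$. Let $S=V(\det\phi_\gamma)$ and $\FF=\operatorname{coker}\phi_\gamma$. Split off an invertible block from $\Phi$. What remains at a point of $S$ is either a single local coordinate or a matrix as in (iii). So $S$ is nodal, and $\FF$ is reflexive of rank one. The degree $s$ of $S$ is positive, since $d$ is large. The exact sequence
$$0\longrightarrow\Lambda\longrightarrow P^\vee\longrightarrow\FF\longrightarrow0$$
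gives $H^1_*(\FF)\cong H^2_*(\Lambda)$, which is (i).

On the smooth locus of $S$, let $\mathcal K$ be the kernel of $\phi_\gamma|_S$. Then $\mathcal K\cong\mathcal Tor_1(\FF,\OO_S)\cong\FF(-s)$. On the other hand, $\phi_\gamma$ is the pairing of $\Lambda$ with the graph of $\gamma$. Both are Lagrangian, so the transpose of $\phi_\gamma|_S$ also has kernel $\mathcal K$. Hence $\FF\cong\mathcal K^{-1}(-e)$. This gives (ii), with $j=s-e$.
\end{proof}

\section{Theorem B}

We use Rao's theorem \cite{R79}: two curves are evenly linked if and only if their Rao modules are isomorphic up to shift.

\begin{theorem}[``B'']\label{thmB}
Let $\mathcal L$ be an even liaison class of curves in $\PP^3$, with Rao module $M$. The following are equivalent, in every characteristic:
\begin{enumerate}
\item[(i)] $\mathcal L$ contains a self-linked curve;
\item[(ii)] $M$ has a skew duality;
\item[(iii)] $\mathcal L$ contains a smooth connected curve which is self-linked by two nodal surfaces having no singular point in common.
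\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by (\ref{necessary}). Assume (ii), and take $S=V(f)$ and $\FF$ from (\ref{nodal}). The surface $S$ is normal. Let $\tau$ be a general section of $\FF(t)$, for $t\gg0$, and let $C$ be its Weil divisor of zeros.

Since $\FF(t-1)$ is globally generated, the sections of $\FF(t)$ give all $1$-jets at smooth points of $S$. So $C$ is smooth away from the nodes. At a node, $\tau$ is a minimal generator of $\FF$. After a congruence of the matrix in (\ref{nodal})(iii), we may assume that it is the first generator. Then $\FF/(\tau)\cong\OO_{\PP^3}/(s_2,s_3)$ locally, so $C$ is smooth there too.

The section $\tau^2$ extends over the nodes to a section of $\OO_S(2t+j)$, which is the restriction of a form $g$. The divisor of $g$ on $S$ is $2C$. Since $\OO_S(-2C):\OO_S(-C)=\OO_S(-C)$, the curve $C$ is self-linked by $(f,g)$. It is connected, being the support of a complete intersection. Moreover
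$$\OO_S(-C)\cong\FF^*(-t)\cong\FF(-j-t).$$
So $M(C)$ is a shift of $M$, and $C\in\mathcal L$.

Finally, let $T=V(g+qf)$, where $q$ is a general form of degree $\deg g-\deg f>0$. By Bertini's theorem, $T$ is smooth away from $C$. At a node of $S$, the form $g$ is a unit times $s_3$ modulo $f$, so $T$ is smooth there. At any other point of $C$, we can write $\II_C=(f,y)$ and $g=uy^2+vf$, with $u$ a unit. Then $T$ is given by
$$uy^2+(v+q)f=0.$$
It is singular at a point of $C$ only where $v+q$ vanishes. For general $q$, the zeros of $v+q$ on $C$ are simple. At such a zero, $f,y,v+q$ are local coordinates, so $T$ has a node.
\end{proof}

\begin{corollary}
Suppose that $M\ne0$ is killed by $x_0,\dots,x_3$. Let $(m_1,\dots,m_r)$ be the dimensions of its graded pieces, from the first nonzero piece to the last. Then $\mathcal L$ contains a self-linked curve if and only if $m_i=m_{r+1-i}$ for all $i$, and either $p=2$ or $\sum m_i$ is even.
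\end{corollary}

\begin{proof}
Compatibility with $R$ is automatic. A skew duality amounts to perfect pairings between opposite pieces, together with a nondegenerate skew-symmetric form on the middle piece when $r$ is odd.
\end{proof}

\begin{corollary}
Suppose that $M\ne0$ is cyclic, say $M\cong R/I$ up to shift. Then $\mathcal L$ contains a self-linked curve if and only if $p=2$ and $R/I$ is Gorenstein.
\end{corollary}

\begin{proof}
A bilinear form on $R/I$ which is compatible with $R$ satisfies $\langle u,v\rangle=\langle uv,1\rangle$, so it is symmetric. A nondegenerate homogeneous one exists if and only if $R/I$ is Gorenstein.
\end{proof}

\begin{remark}
A double line of genus $\le-2$ has a cyclic Gorenstein Rao module. So the dichotomy which Rao and Migliore found for double lines extends to their whole liaison classes. If $p\ne2$, no curve in such a class is self-linked. If $p=2$, some smooth curve in it is.
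\end{remark}

\end{document}
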